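\documentclass[12pt]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calR}{{\mathcal R}}

\title{Rational points on curves over fields of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the field of meromorphic functions on a connected complex
manifold is ample (or ``large'') only when it is reduced to the constants.
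We deduce this from a theorem of Mordell type. On any open Riemann surface,
for instance, there is a meromorphic function $f$ such that no non-constant
curve of genus at least two over $\CC(f)$ acquires a new point over the field
of all meromorphic functions.
\end{abstract}

\section{Introduction.}

A field $K$ is called {\em ample}, or {\em large}, if every smooth curve over
$K$ which has a rational point has infinitely many. There are several reasons
for wanting to know which fields have this property. The first comes from
Galois theory: Pop, who introduced the notion in \cite{Pop}, showed that
every finite split embedding problem over an ample field has a regular
solution. Another comes from model theory, where some conjectures on
arbitrary fields have been proved for ample ones (see \cite{JTWY}).

The basic non-ample fields are the finite fields, the number fields and the
function fields. As is stressed in the survey \cite{BSF}, other examples are
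hard to find, and several fields of analytic origin have turned out to be
ample. The main tool for showing this is the following result of Fehm and
Paran \cite{FP1}.

\begin{thm}\label{FP}
Let $R$ be a domain which is complete for a norm defining a non-discrete
topology. Then the quotient field of $R$ is ample.
\end{thm}

For example, the quotients of bounded holomorphic functions on the unit disc
form an ample field. The theorem says nothing about the field $\calM(S)$ of
{\em all} meromorphic functions on a connected complex manifold $S$, and this
is the field we study here.

Two cases are classical. If $S$ is compact then $\calM(S)$ is finitely
generated over $\CC$, so it is not ample unless it equals $\CC$. If $S=\CC$,
Picard's theorem says that a complex curve of genus at least two has only
constant points over $\calM(S)$, and it follows that this field is not ample.
Neither argument applies to the unit disc, which uniformizes all these
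curves. Theorem \ref{FP} shows more: a smooth curve whose coefficients are
bounded holomorphic functions on the disc, and which has one point with such
coordinates, has infinitely many. To our knowledge the ampleness of
$\calM(S)$ was undecided already in this case.

We answer the question for every $S$: {\em the field $\calM(S)$ is ample if
and only if $\calM(S)=\CC$} (Theorem \ref{ample}). The main step is a more
precise diophantine statement (Theorem \ref{main}). Say that a curve over
$\CC(z)$ is {\em constant} if it is isomorphic, over $\CC(z)$, to a curve
defined over $\CC$. Suppose for instance that $S$ carries a non-constant
holomorphic function. We construct one function $f\in\calM(S)$ such that, if
$\CC(z)$ is embedded in $\calM(S)$ by $z\mapsto f$, then
$$X(\calM(S))=X(\CC(z))$$
for {\em every} non-constant curve $X$ of genus at least two over $\CC(z)$.
The right-hand side is finite by the theorem of Manin and Grauert. Our
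function $f$ is obtained by a compactness argument and is not explicit. In
the last section we apply the result to power series with integral
coefficients. For $r<1$, those which converge on the closed disc of radius
$r$ (in the sense recalled there) have an ample quotient field by \cite{FP1},
and we show that this fails for the open disc.

Let us compare this with earlier work. The non-ample fields of
\cite{Srinivasan}, \cite{MazurRubin} and \cite{JohnsonYe} are built so as to
avoid the points of a given curve, whereas here the field is given and the
curve has to be found. Hyperbolic methods for the sections of a family of
curves over an {\em algebraic} base were developed by Noguchi
\cite{Noguchi}, one of whose theorems we use. The idea of constraining
sections by attaching many rational curves to the base is familiar in
algebraic geometry, in particular from the work of Graber, Harris, Mazur and
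Starr \cite{GHMS}. Our construction is an analytic version of it.

\subsection{The strategy.}
Let $\calX\to\PP^1$ be a fibred surface with generic fibre $X$, and take $S$
to be a disc with coordinate $w$. A point of $X(\calM(S))$ is a lifting of
$f\colon S\to\PP^1$ to $\calX$. Suppose that $f$ has a simple pole with very
small residue at $a$. Then $f$ maps a small neighborhood of $a$ isomorphically
onto almost all of $\PP^1$, so the lifting gives a holomorphic section of
$\calX$ outside a small disc. Such a section must be close to one of the
finitely many algebraic sections. In section 3 we bound the distance by a
power of the radius of that disc, using an abelian integral. Having a rate of
this form is what allows one function $f$ to serve for all curves.

We then give $f$ a large number of these poles, all in one small region.
Hyperbolicity of the fibres, recalled in section 2, makes the liftings a
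normal family. A lifting which is close to the algebraic sections near each
pole is therefore close to them on a fixed ball (section 4). In section 5 we
repeat the operation infinitely often, in regions tending to the boundary of
$S$, and conclude that every lifting is algebraic. The construction needs a
supply of meromorphic functions on $S$, and we show that the ampleness of
$\calM(S)$ would itself provide them.

\section{Holomorphic maps near a hyperbolic curve.}

By a {\em hyperbolic curve} we mean a smooth connected complex projective
curve of genus at least two. Projective spaces carry the Fubini-Study metric.
Recall that a meromorphic map from a complex manifold to $\PP^N$ is
holomorphic outside an analytic set of codimension at least two. Its
restriction to a disc not contained in this set extends holomorphically to
the disc. We say that the map has values in a closed set $V$ if this is so
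wherever it is defined.

\begin{lem}\label{brody}
Let $C\subset\PP^N$ be a hyperbolic curve. There are a compact neighborhood
$V$ of $C$ and a constant $c>0$ with the following property. Every
meromorphic map $u$ from a ball of $\CC^d$ to $\PP^N$ with values in $V$ is
holomorphic, and $\|du(p)\|\leq c/\delta(p)$, where $\delta(p)$ is the
distance from $p$ to the boundary of the ball.
\end{lem}
\begin{proof}
There are $V$ and $c$ such that $\|u'(0)\|\leq c$ for all holomorphic maps
$u$ from the unit disc to $V$. Otherwise Brody's reparametrization lemma
\cite{Brody} would give a non-constant holomorphic map $\CC\to C$. In the
general case, let $p$ be a point where $u$ is defined. Restricting $u$ to the
affine discs of centre $p$ and radius $\delta(p)$ gives the bound on $du(p)$.
So $u$ is Lipschitz on the complement of its indeterminacy set in any smaller
ball. It therefore extends continuously, hence holomorphically.
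\end{proof}

The next lemma is a form of the usual estimate for long cylinders (compare
\cite{McDuffSalamon}, section 4.7).

\begin{lem}\label{neck}
Let $V$ be as in Lemma \ref{brody}. For every $\theta>0$ there is a
$\lambda>1$ such that, for every holomorphic map
$u\colon\{r<|w|<R\}\to V$ with $r>0$, the image of
$\{\lambda r\leq|w|\leq R/\lambda\}$ has diameter at most $\theta$. In
particular, a holomorphic map from a punctured disc to $V$ extends over the
puncture.
\end{lem}
\begin{proof}
Write $w=e^\zeta$. For $\log r<x<\log R$ let $M(x)$ be the maximum of
$\|du/d\zeta\|$ on the line $\mathrm{Re}\,\zeta=x$, and let $d(x)$ be the
distance from $x$ to the ends of the interval. Lemma \ref{brody} gives
$M(x)\leq c/d(x)$.

Choose $\kappa>0$ such that every ball of radius $\kappa$ in $\PP^N$ lies in
an affine chart whose Euclidean metric agrees on that ball with the
Fubini-Study metric up to a factor $2$. Suppose that $M\leq\kappa/20$ on
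$[x-4,x+4]$. The corresponding annulus is then mapped into such a ball. In
the chart, the Fourier expansion $du/d\zeta=\sum c_ke^{k\zeta}$ has no
constant term. Cauchy's inequalities on the lines
$\mathrm{Re}\,\zeta=x\pm4$ give
$$M(x)\leq\frac{8}{e^4-1}\max(M(x-4),M(x+4))\leq
\frac12\max(M(x-4),M(x+4)).$$
Let $L\geq20c/\kappa$. By induction on $k\geq0$ we obtain
$M(x)\leq2^{-k}c/L$ whenever $d(x)\geq L+4k$. Integrating, we see that the
image of the region $d\geq L$ has diameter at most $(16+\pi)c/L$. It suffices
to take $\lambda=e^L$ with $L$ large. The last assertion follows from
Riemann's extension theorem, on letting $r$ tend to $0$.
\end{proof}

We now let the curve vary. Let $\Phi$ be a finite system of bihomogeneous
forms on $\PP^1\times\PP^N$. We call {\em format} of $\Phi$ the data of $N$,
of the number of forms and of their bidegrees. The systems of a given format
make up a finite-dimensional vector space. For $z\in\PP^1$ let $C_{\Phi,z}$
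be the subscheme of $\PP^N$ defined by $\Phi(z;\cdot)=0$, and set
$$B_\Phi=\{z\in\PP^1 : C_{\Phi,z}\mbox{ is not a hyperbolic curve}\}.$$
Let $z\notin B_\Phi$ and let $V$ be the neighborhood of $C_{\Phi,z}$ given by
Lemma \ref{brody}. By compactness of $\PP^N$,
\begin{equation}\label{usc}
C_{\Phi',z'}\subset V\quad\mbox{for all $(\Phi',z')$ close enough to
$(\Phi,z)$.}
\end{equation}
In particular, suppose that $f$ is a holomorphic map to $\PP^1$ and that $u$
is a meromorphic map with $\Phi(f;u)=0$. Then $u$ is holomorphic outside
$f^{-1}(B_\Phi)$.

\begin{lem}\label{normal}
Let $W$ be a complex manifold and $f\colon W\to\PP^1\setminus B_\Phi$ a
holomorphic map. Let $W_k\subset W$ be open sets such that each compact
subset of $W$ lies in $W_k$ for large $k$. Let $f_k\colon W_k\to\PP^1$ be
holomorphic maps converging locally uniformly to $f$, and let
$\Phi_k\to\Phi$. If $u_k$ are meromorphic maps on $W_k$ with
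$\Phi_k(f_k;u_k)=0$, then a subsequence of $(u_k)$ converges locally
uniformly to a holomorphic map $u\colon W\to\PP^N$ with $\Phi(f;u)=0$.
\end{lem}
\begin{proof}
By (\ref{usc}) and Lemma \ref{brody}, each point of $W$ has a neighborhood on
which the $u_k$ are, for large $k$, holomorphic with uniformly bounded
derivatives. Apply Ascoli's theorem and a diagonal argument.
\end{proof}

If $Q$ is a form of bidegree $(a,b)$ on $\PP^1\times\PP^N$, we write $\|Q\|$
for the continuous function $|Q(z;x)|/(|z|^a|x|^b)$ on $\PP^1\times\PP^N$.

\section{Sections of fibred surfaces.}

In this section $X$ is a smooth, projective, geometrically connected curve of
genus $g\geq2$ over $\CC(z)$, and we assume that $X$ is not constant. Choose
a smooth projective surface $\calX\subset\PP^1\times\PP^N$ whose first
projection $\pi$ has generic fibre $X$, and let $\Phi$ be a system of
equations for $\calX$. The set $B_\Phi$ is finite. We identify
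$\Sigma:=X(\CC(z))$ with the set of algebraic sections of $\pi$. We need the
following classical results.

\begin{thm}\label{classical}
{\bf (Manin, Grauert, Samuel; Noguchi)}
\begin{enumerate}
\item The set $\Sigma$ is finite.
\item Every holomorphic section of $\pi$ over the complement of a finite
subset of $\PP^1$ is the restriction of an element of $\Sigma$.
\end{enumerate}
\end{thm}
\begin{proof}
The first statement is Mordell's conjecture over function fields; see
\cite{Manin}, \cite{Grauert}, and \cite{Samuel} for a treatment including
isotrivial curves. The second is the big Picard theorem for families of
curves of genus at least two; see \cite{Noguchi}.
\end{proof}

\begin{lem}\label{form}
There is a non-zero rational $2$-form $\Omega$ on $\calX$ which is
holomorphic outside $\pi^{-1}(\infty)$ and such that $\Omega/z$ is
holomorphic near $\pi^{-1}(\infty)$.
\end{lem}
\begin{proof}
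The irregularity $q$ of $\calX$ is the dimension of the $\CC(z)/\CC$-trace of
the jacobian of $X$. Suppose that $q=g$. Then the jacobian is isogenous to a
constant abelian variety, so it is constant, together with its polarization.
By Torelli's theorem $X$ is a twist of a constant curve $X_0$. The twist is
trivial because the automorphisms of $X_0$ act faithfully on its jacobian.
This contradicts our assumption, so $q<g$.

Let $F$ be a smooth fibre. In the exact sequence
$$H^0(\calX,K_\calX+F)\to H^0(F,K_F)\to H^1(\calX,K_\calX)$$
the last two terms have dimensions $g$ and $q$, so the first is non-zero. The
lemma follows, as $F$ is linearly equivalent to $\pi^*(\infty)$.
\end{proof}

Writing $\Omega=\omega_z\wedge dz$ defines a holomorphic $1$-form $\omega_z$
on each smooth fibre above $\CC$. Fix a finite set $B\subset\PP^1$ containing
$B_\Phi$ and $\infty$, and large enough for the following to hold. For
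$z\notin B$ the form $\omega_z$ is non-zero, and for each $\sigma\in\Sigma$
its order $e_\sigma$ at $\sigma(z)$ does not depend on $z$. Note that
$e_\sigma\leq2g-2$.

For $\sigma\in\Sigma$ let $\calT_\sigma$ be an open neighborhood of
$\sigma(\PP^1\setminus B)$ in $\pi^{-1}(\PP^1\setminus B)$ which meets each
fibre in an embedded geodesic disc of centre $\sigma(z)$. Integration along
the radii of these discs defines a holomorphic function on $\calT_\sigma$:
$$I_\sigma(x)=\int_{\sigma(z)}^x\omega_z,\qquad z=\pi(x).$$
Let $\beta\notin B$. Near $\sigma(\beta)$ choose coordinates $(z,y)$ in which
$\sigma$ is given by $y=0$. Then $I_\sigma$ is the product of
$y^{e_\sigma+1}$ and a unit. So if $Q$ is a form vanishing on $\sigma$, we
have
\begin{equation}\label{loj}
\|Q\|^{2g-1}=O(|I_\sigma|)\quad\mbox{near }\sigma(\beta).
\end{equation}

The following lemma lets us ignore the behavior of a section near the bad
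fibres. The argument is the one used in the Poincar\'e-Lefschetz theory of
normal functions.

\begin{lem}\label{extend}
Let $D\subset\PP^1$ be a closed disc centred at a point $z_0\in B$. Assume
that $D\cap B=\{z_0\}$ and that $\pi^{-1}(D)$ retracts by deformation onto
$\pi^{-1}(z_0)$, as is the case if $D$ is small. Let $\sigma\in\Sigma$, and
let $s$ be a holomorphic section of $\pi$ on a neighborhood of $D$ such that
$s(\partial D)\subset\calT_\sigma$. Then the function $v=I_\sigma\circ s$,
which is defined near $\partial D$, extends holomorphically to $D$. If
$z_0=\infty$, the extension vanishes at $z_0$.
\end{lem}
\begin{proof}
As $z$ runs through $\partial D$, the radii from $\sigma(z)$ to $s(z)$ sweep
out a cylinder $T$. With suitable orientations, $T$ and the two discs $s(D)$
and $\sigma(D)$ form a $2$-cycle in $\pi^{-1}(D)$. This cycle is homologous
to a combination of the components of $\pi^{-1}(z_0)$. Let $a(z)$ be a
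holomorphic function near $D$ such that $a\Omega$ is holomorphic near
$\pi^{-1}(D)$. The form $a\Omega$ is closed and restricts to zero on every
complex curve. Hence
$$\int_{\partial D}a(z)v(z)\,dz=\pm\int_Ta\Omega=0.$$
If $z_0\neq\infty$, take $a=(z-z_0)^j$ with $j\geq0$: the Laurent series of
$v$ has no negative powers of $z-z_0$. If $z_0=\infty$, take $a=z^{-j}$ with
$j\geq1$: it has only negative powers of $z$.
\end{proof}

For $b\in\CC$ and $r>0$ we set $Z(b,r)=\{z:|z-b|>r\}\cup\{\infty\}$.

\begin{prop}\label{bubble}
Let $\beta\notin B$ and let $Q$ be a form vanishing on all the elements of
$\Sigma$. Let $b_k\to\beta$ and $\rho_k\to0$, and let $s_k$ be a holomorphic
section of $\pi$ over $Z(b_k,\rho_k^2)$. Then, for $k$ large enough,
$$\|Q\|\bigl(s_k(b_k+\rho_k)\bigr)\leq\rho_k^{1/(4g)}.$$
\end{prop}
\begin{proof}
It is enough to show that every subsequence has a further subsequence for
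which this holds. By Lemma \ref{normal} we may assume that $(s_k)$ converges
locally uniformly on $\PP^1\setminus(B\cup\{\beta\})$. By Theorem
\ref{classical} the limit is some $\sigma\in\Sigma$. Let
$\calN\subset\calT_\sigma$ be a neighborhood of $\sigma(\beta)$ on which
$|I_\sigma|\leq1$ and (\ref{loj}) holds.

Let $V$ be attached to $C_{\Phi,\beta}$ by Lemma \ref{brody}. Choose
$\theta>0$, and then $\delta>0$, so that the following holds whenever
$|z-\beta|<2\delta$, distances being measured in $\PP^N$. We have
$z\notin B$ and $C_{\Phi,z}\subset V$; the point $\sigma(z)$ is within
$\theta$ of $\sigma(\beta)$; and every point of $\pi^{-1}(z)$ within
$3\theta$ of $\sigma(\beta)$ lies in $\calN$. Let $\lambda$ be given by Lemma
\ref{neck}, and apply that lemma to $s_k$ on the annulus
$\rho_k^2<|z-b_k|<\delta$. For large $k$ we have
$\lambda\rho_k^2\leq\rho_k^{3/2}$, and $s_k$ is within $\theta$ of $\sigma$
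on the circle $|z-b_k|=\delta/\lambda$. Therefore
\begin{equation}\label{inN}
s_k(z)\in\calN\quad\mbox{for }\rho_k^{3/2}\leq|z-b_k|\leq\delta/\lambda.
\end{equation}

Fix disjoint discs around the points of $B$, as in Lemma \ref{extend}, which
do not meet $\{|z-\beta|\leq\delta\}$. By (\ref{inN}) and the convergence of
$s_k$ to $\sigma$, for large $k$ we have $s_k(z)\in\calT_\sigma$ whenever
$|z-b_k|\geq\rho_k^{3/2}$ and $z$ is not interior to one of these discs.
Lemma \ref{extend} shows that $I_\sigma\circ s_k$ extends from this region to
a function $v_k$, holomorphic near the closure of $Z(b_k,\rho_k^{3/2})$, with
$v_k(\infty)=0$. We have $|v_k|\leq1$ on the boundary circle. The maximum
principle, applied to $(z-b_k)v_k(z)$, gives
$$|v_k(b_k+\rho_k)|\leq\rho_k^{1/2}.$$
By (\ref{loj}) and (\ref{inN}), the value of $\|Q\|$ at $s_k(b_k+\rho_k)$ is
$O(\rho_k^{1/(4g-2)})$. This proves the proposition.
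\end{proof}

\section{Functions with many poles of small residue.}

Let $S$ be a connected complex manifold of dimension $d\geq1$. We fix once
and for all a relatively compact coordinate ball $W_0\subset S$, with its
Lebesgue measure. For $\beta\in\CC$ let $\calP_\beta$ be the set of pairs
$(\Phi,Q)$, where $\Phi$ is a system such that $B_\Phi$ is finite and
$\beta\notin B_\Phi$, and $Q$ is a form on the same space
$\PP^1\times\PP^N$. The format of a pair is that of $\Phi$ together with the
bidegree of $Q$.

Throughout this section we are given:
\begin{enumerate}
\item meromorphic functions $G$ and $\varphi$ on $S$, and a connected open
set $W\supset W_0$;
\item a coordinate polydisc $\Delta\times\Delta'\subset W$, with coordinates
$(w,y)\in\CC\times\CC^{d-1}$ and centre $(a_0,y_0)$, such that $\varphi=w$
and $G$ is holomorphic on a neighborhood of its closure;
\item distinct points $a_1,a_2,\dots$ of $\Delta\setminus\{a_0\}$ converging
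to $a_0$.
\end{enumerate}
If $d=1$ then $\Delta'$ is a point. We set $\beta=G(a_0,y_0)$. An
{\em $(n,\rho)$-perturbation} of $G$ is a meromorphic function on $W$ of the
form
$$f=G+\sum_{j=1}^n\frac{\rho^5}{\varphi-a_j}+R,$$
where $R$ is holomorphic on $W$ and $|R|\leq\rho^5$.

\begin{lem}\label{inverse}
Fix $n$. The following holds for all small enough $\rho>0$. Let $f$ be an
$(n,\rho)$-perturbation of $G$, let $1\leq j\leq n$ and $y\in\Delta'$, and
set $b=G(a_j,y)$. Then there is a holomorphic map
$\gamma\colon Z(b,\rho^2)\to\Delta$ such that $f(\gamma(z),y)=z$ and
$$\rho^4/2\leq|\gamma(b+\rho)-a_j|\leq2\rho^4.$$
\end{lem}
\begin{proof}
On the disc $|w-a_j|\leq\rho^{5/2}$ the function
$$E(w)=f(w,y)-b-\frac{\rho^5}{w-a_j}$$
is holomorphic and $O(\rho^{5/2})$, uniformly in $f$, $j$ and $y$. So for
small $\rho$ we have $|E|\leq\rho^2/2$ on this disc, and $|f-b|\leq\rho^2$ on
its boundary. The function $f(\cdot,y)$ has one pole in the disc, and this
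pole is simple. By the argument principle it takes each value of
$Z(b,\rho^2)$ exactly once there, which defines $\gamma$. For
$w=\gamma(b+\rho)$ we have $|\rho^5/(w-a_j)-\rho|\leq\rho/2$, and the
inequalities follow.
\end{proof}

\begin{prop}\label{propagate}
Let $\calK\subset\calP_\beta$ be a compact set of pairs of the same format,
and let $\eta>0$. There is an $n_0\geq2$ such that the following holds for
$n\geq n_0$ and $0<\rho\leq n^{-3}$. Let $f$ be an $(n,\rho)$-perturbation of
$G$, let $(\Phi,Q)\in\calK$, and let $u$ be a meromorphic map on $W$ with
$\Phi(f;u)=0$. Assume that for every $1\leq j\leq n$ and every $y\in\Delta'$
there is a $w\in\Delta$ such that
\begin{equation}\label{small}
\rho^4/2\leq|w-a_j|\leq2\rho^4\qquad\mbox{and}\qquad
\|Q\|\bigl(f(w,y);u(w,y)\bigr)\leq\frac1{|\log\rho|},
\end{equation}
the map $u$ being defined at $(w,y)$. Then $\int_{W_0}\|Q\|(f;u)\leq\eta$.
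\end{prop}
\begin{proof}
Suppose not. Then there is a sequence of counterexamples
$(n_k,\rho_k,f_k,\Phi_k,Q_k,u_k)$ with $n_k\to\infty$, and we may assume that
$(\Phi_k,Q_k)$ converges to some $(\Phi,Q)\in\calK$. Let $A$ be the compact
set $\{a_0,a_1,\dots\}$. Let $W'$ be obtained by removing from $W$ the polar
sets of $G$ and $\varphi$, and the sets $G^{-1}(B_\Phi)$ and
$\varphi^{-1}(A)$. Since $G$ takes the value $\beta\notin B_\Phi$ and
$\varphi$ is not constant, what we have removed is a closed set contained in
a countable union of proper analytic subsets. Hence $W'$ is open, connected
and of full measure in $W$.

On $W'$ the $f_k$ converge locally uniformly to $G$. By Lemma \ref{normal} we
may assume that the $u_k$ converge locally uniformly on $W'$ to a holomorphic
map $u$. We shall show that $Q(G;u)=0$ on $W'$. By dominated convergence the
integrals $\int_{W_0}\|Q_k\|(f_k;u_k)$ will then tend to $0$, which is a
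contradiction.

Let $V$ be attached to $C_{\Phi,\beta}$ by Lemma \ref{brody}. By (\ref{usc})
there is a $\delta>0$ such that, for $|z-\beta|<2\delta$ and all large $k$,
we have $z\notin B_\Phi$ and $C_{\Phi_k,z}\subset V$. Let
$\Delta_1\times\Delta_1'$ be a smaller polydisc of centre $(a_0,y_0)$ on
which $|G-\beta|<\delta$. Then $(\Delta_1\setminus A)\times\Delta_1'$ is
contained in $W'$, and $u$ maps it into $V$.

Fix $y\in\Delta_1'$ and $j\geq1$ with $a_j\in\Delta_1$. Choose $r>0$ such
that the disc $|w-a_j|\leq2r$ lies in $\Delta_1$ and contains no other point
of $A$. For large $k$, on the annulus $\rho_k^{9/2}<|w-a_j|<r$ we have
$$|f_k(w,y)-G(w,y)|\leq n_k\rho_k^{1/2}+\rho_k^5,$$
and the right-hand side tends to $0$. So $u_k(\cdot,y)$ is holomorphic on
this annulus with values in $V$. Let $w_k$ be the point given by
(\ref{small}), and let $x$ be a limit point of the sequence $u_k(w_k,y)$.
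Since $f_k(w_k,y)\to G(a_j,y)$, we get $Q(G(a_j,y);x)=0$.

Now let $\theta>0$, let $\lambda$ be as in Lemma \ref{neck}, and suppose that
$0<|w-a_j|\leq r/\lambda$. For large $k$, both $|w-a_j|$ and $|w_k-a_j|$ lie
between $\lambda\rho_k^{9/2}$ and $r/\lambda$. Hence $u_k(w,y)$ is within
$\theta$ of $u_k(w_k,y)$, and in the limit $u(w,y)$ is within $\theta$ of
$x$. This shows that $u(\cdot,y)$ extends holomorphically over $a_j$, with
value $x$.

We have thus extended $u(\cdot,y)$ to a holomorphic map
$\Delta_1\setminus\{a_0\}\to V$. By Lemma \ref{neck} it extends to
$\Delta_1$. Then $Q(G(\cdot,y);u(\cdot,y))$ is a holomorphic section of a
line bundle on $\Delta_1$ whose zeros $a_j$ accumulate at $a_0$, so it is
zero. This holds for all $y\in\Delta_1'$. Therefore $Q(G;u)$ vanishes on a
non-empty open subset of $W'$, hence on $W'$.
\end{proof}

\section{The main theorems.}

We consider the following condition on $S$.
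\begin{quote}
$(H)$ For every compact set $L\subset S$ there is a non-constant meromorphic
function on $S$ which is holomorphic on a neighborhood of $L$.
\end{quote}
It holds as soon as $S$ has a non-constant holomorphic function. This covers
the open Riemann surfaces, the Stein manifolds and the domains of $\CC^d$.

\begin{thm}\label{main}
Let $S$ be a connected complex manifold satisfying $(H)$. There is a
non-constant $f\in\calM(S)$ with the following property. Embed $\CC(z)$ in
$\calM(S)$ by $z\mapsto f$. Then for every non-constant, smooth, projective,
geometrically connected curve $X$ of genus at least two over $\CC(z)$, one
has $X(\calM(S))=X(\CC(z))$. In particular $X(\calM(S))$ is finite.
\end{thm}
\begin{proof}
For a fixed format, the set of $(\Phi,z)$ such that $C_{\Phi,z}$ is a
hyperbolic curve is constructible. It follows that the pairs of a fixed
format in $\calP_\beta$ form a constructible subset of a vector space, which
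is a countable union of compact sets. We can therefore choose integers
$\beta_m$ and compact sets $\calK_m\subset\calP_{\beta_m}$ ($m\geq1$), each
of a single format, with this property: if $\beta\in\ZZ$ and
$(\Phi,Q)\in\calP_\beta$, there are infinitely many $m$ such that
$\beta_m=\beta$ and $(\Phi,Q)\in\calK_m$.

\medskip\noindent{\bf Step 1: construction of $f$.}
Fix compact sets $L_1'\subset L_2'\subset\cdots$ whose interiors cover $S$.
Starting from $G_0=0$, we define inductively meromorphic functions $G_m$,
relatively compact connected open sets $W_m$ and numbers $\rho_m>0$.

At stage $m$, let $L_m$ be the union of $L_m'$ and the closures of
$W_0,\dots,W_{m-1}$, and set
$\varepsilon_m=2^{-m}\min(1,\rho_1^5,\dots,\rho_{m-1}^5)$. Let $\varphi$ be
the function given by $(H)$ for $L_m$. Where it is holomorphic, $\varphi$ is
an open map. So there is a relatively compact coordinate polydisc, with first
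coordinate $w=\varphi$, on which $G_{m-1}$ is holomorphic and
$$\inf|w|>\max_{L_m}|\varphi|.$$
Let $(a_0,y_0)$ be its centre. For $a\neq a_0$ close to $a_0$, set
$$G=G_{m-1}+\frac{(\beta_m-G_{m-1}(a_0,y_0))(a_0-a)}{\varphi-a}.$$
Then $G(a_0,y_0)=\beta_m$. We take $a$ so close to $a_0$ that
$|G-G_{m-1}|\leq\varepsilon_m/2$ on $L_m$. Let $\Delta\times\Delta'$ be a
smaller polydisc with the same centre, near whose closure $G$ is holomorphic
and satisfies $|G-\beta_m|\leq1/m$. Choose a relatively compact connected
open set $W_m$ containing $W_0$ and $\Delta\times\Delta'$, and distinct
points $a_j\to a_0$ of $\Delta\setminus\{a_0\}$.

We are now in the situation of section 4, with $W=W_m$. Let $n_m\geq m$ be at
least the integer $n_0$ given by Proposition \ref{propagate} for $\calK_m$
and $\eta=1/m$. Set
$$G_m=G+\sum_{j=1}^{n_m}\frac{\rho_m^5}{\varphi-a_j},$$
where $\rho_m\leq n_m^{-3}$ is so small that Lemma \ref{inverse} applies and
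that $|G_m-G|\leq\varepsilon_m/2$ on $L_m$. This completes stage $m$.

The function $G_m-G_{m-1}$ is holomorphic near $L_m$ and bounded by
$\varepsilon_m$ on $L_m$. So the $G_m$ converge to a meromorphic function $f$
on $S$. On $W_m$ the difference $f-G_m$ is holomorphic and bounded by
$\rho_m^5$. In other words, $f$ is an $(n_m,\rho_m)$-perturbation of the
function $G$ of stage $m$, for every $m$. In particular $f$ has poles, so it
is not constant.

\medskip\noindent{\bf Step 2: the points of $X$.}
Let $X$ be as in the statement, and take $g$, $\calX$, $\Phi$, $\Sigma$ and
$B$ as in section 3. A point of $X(\calM(S))$ is a meromorphic map $u$ from
$S$ to $\PP^N$ with $\Phi(f;u)=0$. Suppose that this point is not in
$\Sigma$. For each $\sigma\in\Sigma$ there is a linear form with coefficients
in $\CC[z]$ which vanishes at $\sigma$ and not at $u$. As $\Sigma$ is finite,
the product of these forms gives, after homogenization in $z$, a form $Q$
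which vanishes on $\Sigma$ and satisfies $Q(f;u)\not\equiv0$. (If $\Sigma$ is
empty, $Q=1$.) Thus
\begin{equation}\label{positive}
\int_{W_0}\|Q\|(f;u)>0.
\end{equation}

Choose an integer $\beta\notin B$. From now on $m$ runs through the infinite
set of indices such that $\beta_m=\beta$ and $(\Phi,Q)\in\calK_m$, and we use
the notation of stage $m$. Let $1\leq j\leq n_m$ and $y\in\Delta'$, and let
$b$ and $\gamma$ be as in Lemma \ref{inverse}. We have $|b-\beta|\leq1/m$.
The function $f(\cdot,y)$ is not constant, and $u$ is holomorphic at the
points of the polydisc where $f\notin B$. So $u(\cdot,y)$ extends to a
holomorphic map on $\Delta$, and
$$s(z)=\bigl(z,u(\gamma(z),y)\bigr)$$
is a holomorphic section of $\pi$ over $Z(b,\rho_m^2)$.

We claim that, for $m$ large enough and for all $j$ and $y$,
$$\|Q\|\bigl(s(b+\rho_m)\bigr)\leq\rho_m^{1/(4g)}.$$
Otherwise, choosing a pair $(j,y)$ which fails for each of infinitely many
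$m$ would contradict Proposition \ref{bubble}. For large $m$ we also have
$b+\rho_m\notin B$ and $\rho_m^{1/(4g)}\leq1/|\log\rho_m|$. Hence
$w=\gamma(b+\rho_m)$ satisfies (\ref{small}). Proposition \ref{propagate} now
gives $\int_{W_0}\|Q\|(f;u)\leq1/m$ for infinitely many $m$, contradicting
(\ref{positive}).
\end{proof}

To remove the hypothesis $(H)$ from the question of ampleness we use the
following lemma. The first part of its proof is a special case of a result of
Fehm \cite{Fehm}.

\begin{lem}\label{supply}
Let $S$ be a connected complex manifold. If $\calM(S)$ is ample and different
from $\CC$, then $S$ satisfies $(H)$.
\end{lem}
\begin{proof}
Let $C$ be the curve of genus two with affine equation $y^2=x^6-1$, and let
$t\in\calM(S)\setminus\CC$. Consider the curve over $\calM(S)$ formed by the
pairs $(P,P')$ of affine points of $C$ with $x(P')=t\,x(P)$. It has the
smooth rational point $P=P'=(0,i)$, so it has infinitely many rational
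points. If $x(P)\neq0$, then $P$ and $P'$ are not both constant. Since both
projections have finite fibres, $C(\calM(S))$ contains infinitely many
non-constant points. By Lemma \ref{brody} these are holomorphic maps
$S\to C$, and they form a normal family. So there is a locally uniformly
convergent sequence $(u_k)$ of distinct non-constant maps $S\to C$.

Let $J$ be the jacobian of $C$ and let $J_0$ be an affine open neighborhood
of the origin. Let $L\subset S$ be compact and non-empty. For large $k$, the
map $h=[u_k-u_{k+1}]\colon S\to J$ sends $L$ into $J_0$. Suppose that $h$ is
a constant $e$. Then $C$ and its translate by $e$ have infinitely many common
points in $\mathrm{Pic}^1(C)$, so they coincide. As $C$ is a theta divisor,
this forces $e=0$ and $u_k=u_{k+1}$, which is absurd. So $h$ is not constant,
and there is a regular function $\psi$ on $J_0$ such that $\psi\circ h$ is
not constant. This function is meromorphic on $S$ and holomorphic near $L$.
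\end{proof}

\begin{thm}\label{ample}
Let $S$ be a connected complex manifold. The field $\calM(S)$ is ample if and
only if $\calM(S)=\CC$. In particular, the field of meromorphic functions on
a connected Riemann surface is never ample.
\end{thm}
\begin{proof}
The field $\CC$ is ample. Suppose that $\calM(S)$ is ample and different from
$\CC$. By Lemma \ref{supply}, Theorem \ref{main} applies to $S$. Let $X$ be
the smooth projective curve over $\CC(z)$ with affine equation
\begin{equation}\label{twist}
z\,y^2=x^6-1.
\end{equation}
A point of $X(\CC(z))$ gives a map from the projective line with coordinate
$\sqrt z$ to the curve $C$ above, which transforms $\sqrt z\mapsto-\sqrt z$
into the hyperelliptic involution. Such a map is constant, with value a
Weierstrass point. So $X(\CC(z))$ has exactly six elements, and in particular
$X$ is not constant. By Theorem \ref{main}, the curve $f\,y^2=x^6-1$ has
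exactly six points over $\calM(S)$. This contradicts ampleness.
\end{proof}

\begin{rem}
Both hypotheses on $X$ in Theorem \ref{main} are necessary. If $S$ is the
disc, a constant curve has non-constant points, by uniformization. As for the
genus, let $S$ be an open Riemann surface, let $f$ be any non-constant
meromorphic function on $S$, and let $\wp$ be the Weierstrass function with
$\wp'^2=4\wp^3-4\wp$. There are uncountably many $h\in\calM(S)^*$ such that
$fh^2$ is holomorphic. They give uncountably many meromorphic points
$\bigl(\wp(h\sqrt f),\wp'(h\sqrt f)/\sqrt f\bigr)$ on the curve
$f\,y^2=4x^3-4x$, which has only four points over $\CC(f)$.
\end{rem}

\section{A family of fields of integral power series.}

We end with an application to arithmetic discs. For $0<r<1$, Harbater
\cite{Harbater} studied the ring of series in $\ZZ[[t]]$ which are
holomorphic for $|t|<r$ and continuous for $|t|\leq r$. Its quotient field is
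ample by Theorem \ref{FP}. We consider instead, for $0<r\leq1$, the ring
$\calR(r)$ of series in $\ZZ[[t]]$ which converge on the open disc
$D_r=\{|t|<r\}$. These rings are pairwise non-isomorphic
\cite{BannonFeldman}. In the limiting case $r=1$ the question of ampleness
appears in \cite{FP2}.

The curve (\ref{twist}) depends only on the class of $z$ modulo squares. This
allows us to make its coefficients integral, by a rounding device which goes
back to \cite{Harbater}. Note that $\calR(r)[i]$ is the ring of series in
$\ZZ[i][[t]]$ which converge on $D_r$.

\begin{lem}\label{round}
Every non-zero element of $\calM(D_r)$ is the product of a square in
$\calM(D_r)$ and an element of the quotient field of $\calR(r)[i]$.
\end{lem}
\begin{proof}
A meromorphic function on $D_r$ is a quotient of holomorphic ones. Constants
are squares and $t\in\calR(r)$, so it suffices to treat a holomorphic
function $\phi$ with $\phi(0)=1$. Let $\psi=\sum_{n\geq1}c_nt^n$. The
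coefficient of $t^n$ in $\phi e^\psi$ is the sum of $c_n$ and a quantity
depending only on $\phi$ and $c_1,\dots,c_{n-1}$. We can therefore choose the
$c_n$ successively, with $|c_n|\leq1$, so that all these coefficients lie in
$\ZZ[i]$. Then $\psi$ converges on the unit disc, the function $\phi e^\psi$
lies in $\calR(r)[i]$, and $e^{-\psi}$ is a square.
\end{proof}

\begin{thm}
Let $0<r\leq1$. No subfield of $\calM(D_r)$ containing $\calR(r)$ is ample.
\end{thm}
\begin{proof}
Let $K$ be such a subfield and let $f\in\calM(D_r)$ be given by Theorem
\ref{main}. By Lemma \ref{round} there is an $f_1\in K(i)$ such that $f/f_1$
is a square in $\calM(D_r)$. The curve $f_1y^2=x^6-1$ is defined over $K(i)$
and has the rational point $(1,0)$. Over $\calM(D_r)$ it is isomorphic to
$f\,y^2=x^6-1$, which has six points. So $K(i)$ is not ample. Since an
algebraic extension of an ample field is ample \cite{Pop}, neither is $K$.
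\end{proof}

\end{document}
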